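\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cpbar}{\overline{\mathbb{C}P^2}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Symmetry groups of non-simply connected four-manifolds]{Symmetry groups of non-simply connected four-manifolds: a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCooey asserted that a finite group of 2-rank at most one must be cyclic if it acts effectively, locally linearly, and homologically trivially on a closed oriented four-manifold $M$ for which $H_1(M)$ is a nonzero free abelian group, $b_2(M)\notin\{0,2\}$, and $\chi(M)\ne0$. As stated, this is false: $C_3\times C_3$ acts in this way on $(S^1\times S^3)\#(S^2\times S^2)\#\cpbar$.

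Under the same hypotheses, we prove that the group embeds in $S^1\times S^1$, and that it is cyclic if $\chi(M)\le1$. Both conclusions are sharp.

The argument is short. It rests on the Borel spectral sequence for groups of prime order and on the Riemann--Hurwitz formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main theorem of McCooey's~\cite{MM3}. He had shown in~\cite{MM2} that homologically trivial symmetry groups of simply connected four-manifolds with $b_2\ge3$ embed in $S^1\times S^1$, and in~\cite{MM3} he considered the following hypotheses:

\begin{enumerate}
\item[(H)] $M$ is a closed, connected, orientable topological four-manifold; $H_1(M)$ is free abelian and nonzero; $b_2(M)\ne0,2$; and $\chi(M)\ne0$. The finite group $G$ has 2-rank at most one, and acts on $M$ effectively, locally linearly, and trivially on integral homology.
\end{enumerate}

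Theorem 1.1 of~\cite{MM3} states that (H) forces $G$ to be cyclic. \emph{That statement is false, so it cannot be proved at full strength.}

\begin{thm}\label{Examples}
For all $k\ge1$ and $\ell\ge0$, the torus $S^1\times S^1$ acts smoothly and effectively on the connected sum
$$M_{k,\ell}=k(S^1\times S^3)\ \#\ k(S^2\times S^2)\ \#\ \ell\,\cpbar.$$
In particular, $M_{1,1}$ and $G=C_3\times C_3$ satisfy \textup{(H)}.
\end{thm}

In its place we prove:

\begin{thm}[Main Theorem]\label{MainTheorem}
Assume \textup{(H)}. Then $G$ is isomorphic to a subgroup of $S^1\times S^1$. Moreover, $G$ is cyclic if either
\begin{enumerate}
\item $\chi(M)\le1$, or
\item the integral Borel spectral sequence collapses for every subgroup of $G$ of odd prime order.
\end{enumerate}
\end{thm}

The manifold $M_{k,\ell}$ has $b_1=k$, $b_2=2k+\ell$, and $\chi=\ell+2$. So the two theorems settle the original assertion for every pair of Betti numbers allowed by (H). If $\chi\le1$, it is true. If $\chi\ge2$, it is false, and the groups which occur are exactly the finite subgroups of $S^1\times S^1$ of 2-rank at most one. The restriction on $b_2$ is still needed, since $SO(3)$, and with it the dihedral group of order six, acts on the product of $S^2$ with a surface and on connected sums of copies of $S^1\times S^3$.

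The error in~\cite{MM3} lies in its Proposition 3.1, which claims that condition (2) always holds. Hambleton and Pamuk~\cite{HP} gave a counterexample to that proposition, and proved collapse when the fixed set carries all of $H_1(M)$. The actions in Theorem~\ref{Examples} are not new either: they belong to the classification of Orlik and Raymond~\cite{OR} (see also Pao~\cite{Pao}). We do not know of an earlier source which records that the cyclicity theorem itself fails, or which repairs it.

From McCooey we keep the reduction to minimal nonabelian groups, the use of $b_2\ne0,2$ to make fixed surfaces invariant, and the idea that the first cohomology of the fixed set should constrain the action. No result of~\cite{MM3} is assumed. Two observations shorten the proof. First, the spectral sequence does collapse for a group of prime order lying in the commutator subgroup. Second, whether or not it collapses, half of the mod $p$ first cohomology of the fixed set comes from $G$-invariant maps to the circle, and the Riemann--Hurwitz formula then leaves the fixed surfaces very little symmetry. We need no localization, no classification of integral representations, and no cohomology rings of noncyclic groups, and the metacyclic and quaternion groups are excluded by one argument.

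Section~\ref{General} recalls the standard tools and constructs the examples. Section~\ref{Collapsing} treats groups of prime order. Section~\ref{Surfaces} studies the induced actions on fixed surfaces and applies the result to elementary abelian groups. Section~\ref{Nonabelian} excludes nonabelian groups and completes the proof.

From now on, $M$ is a closed, connected, oriented four-manifold with $H_1(M)$ torsion-free and $\chi(M)\ne0$, and the finite group $G$ acts effectively, locally linearly, and homologically trivially. The remaining parts of (H) will be mentioned when they are used. Coefficients are integral unless indicated, and $\bz_p=\bz/p\bz$. By duality $H^*(M)$ is free, so $H^*(M;\bz_p)=H^*(M)\otimes\bz_p$.

\section{Background and examples}\label{General}

Near a point $x$, the isotropy group $G_x$ acts by a faithful representation $G_x\to SO(4)$. Thus if $P\subset G$ has prime order $p$, its fixed set $M^P$ is a finite disjoint union of points and closed surfaces. By the Lefschetz theorem every element of $G$ has a fixed point, and $\chi(M^P)=\chi(M)$ (see~\cite{Bredon,Aspects}).

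Let $S$ be a surface component of $M^P$, and let $K\subset G$ be the subgroup fixing $S$ pointwise. Then $K$ acts faithfully by rotations on the normal planes, so it is cyclic. A local normal orientation selects the generator of $K$ which rotates through $+2\pi/|K|$, and the opposite orientation selects its inverse. This does not depend on the chart, because the generator is the monodromy, around a positive meridian, of the covering defined by $K$ near $S$. Consequently:
\begin{enumerate}
\item[($*$)] If $|K|>2$, then $S$ is orientable, and any element of $G$ which preserves $S$ and its orientation commutes with $K$.
\end{enumerate}
In particular $S$ is orientable for odd $p$, so it always has a fundamental class mod $p$.

For a $P$-space $X$, the \emph{Borel spectral sequence} (BSS) has $E_2^{i,j}(X)=H^i(P;H^j(X))$ and converges to $H_P^{i+j}(X)=H^{i+j}(X\times_PEP)$. We use the following standard facts~\cite{Bredon,tomDieck}.
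\begin{enumerate}
\item The BSS is multiplicative, and natural in the space and the group. For $X=M$ we have $E_2=H^*(P)\otimes H^*(M)$, where $H^*(P)=\bz[t]/(pt)$ and $t$ has degree two.
\item If $X$ is $M$, or $M$ minus a small invariant open ball, then restriction $H^n_P(X)\to H^n_P(X^P)$ is an isomorphism for $n>4$.
\item If $F$ is a union of components of $M^P$, then $F\times_PEP=F\times BP$. By the K\"unneth theorem, the BSS of $F$ collapses and $H^5_P(F)\cong H^1(F;\bz_p)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Examples}]
Let $T=S^1\times S^1$ act on $S^2\times S^2$, each circle rotating one factor about the poles $n$ and $s$. Let $\rho$ be the identity on the first factor and reflection in the equator on the second. Then $\rho$ commutes with $T$, reverses orientation, and exchanges the fixed points $(n,n)$ and $(n,s)$. Remove a small invariant open ball $B$ about $(n,n)$, remove $\rho(B)$, and identify the two boundary spheres by $\rho$. The result is $M_{1,0}=(S^2\times S^2)\#(S^1\times S^3)$, with a smooth effective $T$-action.

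The fixed points $(s,n)$ and $(s,s)$ remain, and $\rho$ exchanges neighborhoods of them too. We can therefore join $k$ copies of $M_{1,0}$ in a chain by equivariant connected sums. This gives $M_{k,0}$, again with two fixed points. Near a fixed point the action is complex linear, so the point can be blown up equivariantly, which replaces it by two fixed points. Doing this $\ell$ times gives $M_{k,\ell}$.

Finite subgroups of $T$ act locally linearly because the action is smooth, and homologically trivially because $T$ is connected. Finally, $M_{1,1}$ has $H_1=\bz$ and $b_2=\chi=3$, and $C_3\times C_3\subset T$ has 2-rank zero.
\end{proof}

\section{Collapsing, and failure to collapse}\label{Collapsing}

Fix a subgroup $P\subset G$ of prime order $p$, and write $F=M^P$. The differential $d_2$ on rows 2 and 3 of the BSS of $M$ defines linear maps
$$\delta\colon H^2(M;\bz_p)\to H^1(M;\bz_p),\qquad \delta'\colon H^3(M;\bz_p)\to H^2(M;\bz_p)$$
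by $d_2u=t\,\delta(u)$ and $d_2w=t\,\delta'(w)$. Let $r$ be the rank of $\delta$. The duality between $\delta$ and $\delta'$ in the next proof also appears in~\cite{Sikora} and~\cite[Section 3]{HP}.

\begin{prop}\label{Half}
The BSS collapses if and only if $r=0$. In all cases,
$$b_1(F;\bz_p)=2(b_1(M)-r),$$
and the image of $H^1(M;\bz_p)\to H^1(F;\bz_p)$ has dimension $b_1(M)-r$.
\end{prop}

\begin{proof}
Choose $x\in F$. No nonzero differential enters row 0, since $x$ defines a section of the Borel fibration. None leaves row 4, since that row is the image of the one-row spectral sequence of the pair $(M,M-x)$. The odd columns are zero. So the only differentials which can be nonzero are those given by $\delta$ and $\delta'$.

For $u\in H^2(M)$ and $w\in H^3(M)$ we have $uw=0$, and hence $\delta(u)\,w+u\,\delta'(w)=0$. Thus $-\delta'$ is the adjoint of $\delta$ under Poincar\'e duality, and it too has rank $r$. This proves the first assertion.

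The only terms of total degree five are $E_\infty^{4,1}=\coker\delta$ and $E_\infty^{2,3}=\ker\delta'$. Each has dimension $b_1(M)-r$, so the isomorphisms $H^5_P(M)\cong H^5_P(F)\cong H^1(F;\bz_p)$ give the formula for $b_1(F;\bz_p)$. For both $M$ and $F$ we have $E_2^{5,0}=0$, so $E_\infty^{4,1}$ is a subgroup of $H^5_P$. Therefore restriction maps $\coker\delta$ injectively into $E_\infty^{4,1}(F)=H^1(F)\otimes\bz_p\subset H^1(F;\bz_p)$, which proves the last assertion.
\end{proof}

\begin{rmk}
The diagonal $C_p\subset T$ fixes just two points of $M_{1,0}$, so $r=1$ for this action. The proof of~\cite[Proposition 3.1]{MM3} infers $d_2w=0$, for $w\in H^3(M)$, from the vanishing of $(d_2w)v$ for a class $v\in H^1(M)$ dual to $w$. But multiplication by $v$ need not be injective on $H^2(M)$. In $M_{1,0}$ it is zero.
\end{rmk}

\begin{lem}\label{Commutator}
If $P\subset[G,G]$, then the BSS for $P$ collapses.
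\end{lem}

\begin{proof}
Since $G$ acts trivially on $H^2(M)$, naturality shows that $d_2^{0,2}$ factors through the restriction $H^2(G;H^1(M))\to H^2(P;H^1(M))$. Since $H^1(M)$ is a free abelian group with trivial action, this is the restriction
$$\Hom(G,H^1(M)\otimes\bq/\bz)\to\Hom(P,H^1(M)\otimes\bq/\bz),$$
which is zero. So $r=0$.
\end{proof}

The next lemma goes back to Edmonds~\cite[2.5]{Aspects}. His argument, as adapted in~\cite{MM3}, does not actually require collapse.

\begin{lem}\label{Independent}
If a union $F'$ of surface components of $F$ is not all of $F$, then its components are linearly independent in $H_2(M;\bz_p)$.
\end{lem}

\begin{proof}
Let $X$ be the complement in $M$ of a small invariant open ball about a point of $F-F'$. Since $F'$ is open and closed in $X^P$, the restriction $H^6_P(X)\cong H^6_P(X^P)\to H^6_P(F')$ is onto. For both $X$ and $F'$, the terms $E_2^{i,6-i}$ with $i<4$ vanish, so $E_\infty^{4,2}$ is a quotient of $H^6_P$. Hence $E_\infty^{4,2}(X)$ maps onto $E_\infty^{4,2}(F')=H^2(F';\bz_p)$. This map is induced by restriction on a subquotient of $E_2^{4,2}(X)=H^2(M;\bz_p)$. So $H^2(M;\bz_p)\to H^2(F';\bz_p)$ is onto, and the lemma follows by dualizing.
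\end{proof}

\section{The action on fixed surfaces and its consequences for elementary abelian groups}\label{Surfaces}

For a surface component $S$ of $F=M^P$, let $b(S)=b_1(S;\bz_p)=2-\chi(S)$, and let $a(S)$ be the rank of $H^1(M;\bz_p)\to H^1(S;\bz_p)$. The image of $H^1(M;\bz_p)$ in $H^1(F;\bz_p)$ has dimension at most $\sum a(S)$, so Proposition~\ref{Half} gives
\begin{equation}\label{Sum}
\sum_S\bigl(2a(S)-b(S)\bigr)\ge0.
\end{equation}
We will see that symmetries of $S$ force the opposite inequality. The first step is a known averaging argument (compare the rotation morphism of~\cite[Section 10]{Mundet}).

\begin{lem}\label{Invariant}
Every class in $H^1(M)$ is represented by a $G$-invariant map $M\to\br/\bz$.
\end{lem}

\begin{proof}
Let $f$ represent the class, and put $N=|G|$. For each $g\in G$, the map $f\circ g-f$ is null-homotopic, so it lifts to $\phi_g\colon M\to\br$. The map $f'=f+\frac1N\sum_g\phi_g$ is homotopic to $f$, and $Nf'=\sum_gf\circ g$ is invariant. Thus $f'\circ g-f'$ takes values in a finite set, and is constant. It vanishes at a fixed point of $g$.
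\end{proof}

\begin{lem}\label{RH}
Suppose a subgroup of $G$ preserves $S$ and induces on it a group $\Gamma\cong(C_p)^d$ of order $n\ge3$, no element of which acts as a reflection near any point of $S$. Then $2a(S)\le b(S)$. If equality holds, then either $S$ is a sphere, or $d=1$ and $S$ is a torus on which $\Gamma$ acts freely.
\end{lem}

\begin{proof}
Write $a=a(S)$ and $b=b(S)$. The case $a=0$ is clear, so assume $a>0$.

The nontrivial isotropy groups of $\Gamma$ act by rotations, so they have order $p$. Hence $\pi\colon S\to S'=S/\Gamma$ is a branched covering of closed surfaces, with $m$ branch points, say, and $S'$ is orientable if $p$ is odd. Put $b'=b_1(S';\bz_p)=2-\chi(S')$. The Riemann--Hurwitz formula $b-2=n(b'-2)+m(n-n/p)$ can be written
\begin{equation}\label{Hurwitz}
b-2b'=(n-2)(b'-2)+m(n-n/p)-2.
\end{equation}
By Lemma~\ref{Invariant}, the restriction to $S$ of any class in $H^1(M)$ is pulled back from $H^1(S')$. So $a$ is at most the rank of $\pi^*$ on $H^1(S';\bz_p)$. Also $H^1(S')\ne0$, whence $b'\ge2$.

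Suppose $m>0$. Small loops about the branch points have nontrivial monodromy in $\Gamma$, while their sum is zero in the mod $p$ homology of the punctured surface. So $m\ge2$. As $n-n/p\ge2$, equation~\eqref{Hurwitz} gives $b>2b'\ge2a$.

Suppose $m=0$. Then the kernel of $\pi^*$ contains the $d$-dimensional subspace $\Hom(\Gamma,\bz_p)$ of $H^1(S';\bz_p)$. So $a\le b'-d$, and
$$b-2a\ge(n-2)(b'-2)+2(d-1)\ge0.$$
Equality requires $d=1$ and $b'=2$. In that case $b=2$ and $p=n$ is odd, so $S$ is a torus.
\end{proof}

For odd $p$, this yields a description of the fixed sets like the one in~\cite[Section 4]{MM3}.

\begin{prop}\label{SpheresTori}
Let $p$ be odd, let $A\subset G$ be a noncyclic elementary abelian $p$-group, and let $P\subset A$ have order $p$. Then each surface in $M^P$ is $A$-invariant, with $A/P$ acting effectively. It is either a sphere, or a torus on which $A/P$ acts freely.
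\end{prop}

\begin{proof}
A surface which is not invariant has at least three translates, all homologous up to sign. Any two of them contradict Lemma~\ref{Independent}. The subgroup of $A$ fixing a surface pointwise is cyclic, so it equals $P$. Since $A/P$ has odd order, it contains no reflections. By Lemma~\ref{RH}, every term of~\eqref{Sum} is at most zero. So every term is zero, and the equality case of the lemma applies.
\end{proof}

\begin{thm}\label{RankTwo}
Let $p$ be odd, and let $A\subset G$ be a noncyclic elementary abelian $p$-group. Then:
\begin{enumerate}
\item $\chi(M)\ge2$.
\item If $b_1(M)>0$, the BSS collapses for at most one subgroup of $A$ of order $p$.
\item $A$ has rank two.
\end{enumerate}
\end{thm}

\begin{proof}
We first note that \emph{a point $x$ with noncyclic isotropy group $A_x$ lies on a sphere in $M^Q$, for some $Q\subset A$ of order $p$.} Indeed, the local representation of $A_x$ is a sum of two planes, on each of which $A_x$ acts through a cyclic group. So some $Q\subset A_x$ of order $p$ fixes a surface through $x$. The action of $A/Q$ on this surface is not free, so it is a sphere by Proposition~\ref{SpheresTori}.

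(1) For every $P\subset A$ of order $p$, Proposition~\ref{SpheresTori} shows that $\chi(M)=\chi(M^P)$ is the number of isolated points in $M^P$ plus twice the number of spheres. So $\chi(M)>0$. If $\chi(M)=1$, then $M^P$ has exactly one isolated point, and $A$ must fix it. But then some $M^Q$ contains a sphere, and $\chi(M)\ge2$.

(2) Suppose the BSS collapses for two different subgroups $P$ and $Q$. Then $b_1(M^P)=2b_1(M)>0$, so $M^P$ contains a torus $S$, and $Q$ acts freely on $S$. Since $\chi(M^P)\ne0$, we have $S\ne M^P$. By Lemma~\ref{Independent}, some $u\in H^2(M)$ has $\langle u,[S]\rangle\not\equiv0\pmod p$. Collapse for $Q$ means that $u$ extends to $H^2_Q(M)$, so $u|_S$ is pulled back from $H^2_Q(S)=H^2(S/Q)$. This is impossible, because $S\to S/Q$ has degree $p$.

(3) It suffices to rule out rank three. A group of odd order acting effectively on $S^2$ is cyclic, so in rank three no $M^Q$ contains a sphere. Hence all isotropy groups of $A$ are cyclic. Fix $P\subset A$ of order $p$. Then $M^P$ has $\chi(M)>0$ isolated points, and $A/P$ permutes them freely. So the $A$-module $H^6_P(M)\cong H^6_P(M^P)$ contains a copy of
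$$\bz_p[A/P]=\bz_p[y,z]/(y^p,z^p),$$
where $y=g-1$ and $z=h-1$ for generators $g,h$ of $A/P$. On the other hand, $H^6_P(M)$ has a filtration with the three quotients $E_\infty^{6,0}$, $E_\infty^{4,2}$, and $E_\infty^{2,4}$, on each of which $A$ acts trivially. It is therefore annihilated by $y^2z$. But $y^2z\ne0$ in $\bz_p[A/P]$, since $p\ge3$.
\end{proof}

\begin{rmk}
Hambleton and Pamuk~\cite{HP} conjecture that the $p$-rank is at most two, for odd $p$, whenever $\chi(M)\ne0$. Part (3) confirms this when $H_1(M)$ is torsion-free.
\end{rmk}

\section{Nonabelian groups}\label{Nonabelian}

We use the classical description of minimal nonabelian groups~\cite{MillerMoreno,Redei} in the following form. \emph{If a finite group $G$ is nonabelian but all its proper subgroups are abelian, then $[G,G]$ is an elementary abelian $p$-group for some prime $p$; and if $[G,G]$ is central, then $G$ is a $p$-group.}

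\begin{thm}\label{Abelian}
Under the hypotheses \textup{(H)}, $G$ is abelian.
\end{thm}

\begin{proof}
If not, we may pass to a subgroup and assume that $G$ is minimal nonabelian. Let $p$ be as above. By Lemma~\ref{Commutator}, the BSS collapses for every subgroup of order $p$ in $[G,G]$. It follows that $P=[G,G]$ has order $p$: for odd $p$ by Theorem~\ref{RankTwo}(2), and for $p=2$ by the hypothesis on the 2-rank.

The set $F=M^P$ is $G$-invariant, with $b_1(F;\bz_p)=2b_1(M)>0$ and $\chi(F)=\chi(M)$. Hence
$$b_0(F;\bz_p)+b_2(F;\bz_p)=b_2(M)+2\ne2,4.$$
So $F$ does not consist of exactly one or exactly two surfaces. By Lemma~\ref{Independent}, any one or two of its surfaces are independent in $H_2(M;\bz_p)$. Since $G$ is homologically trivial, it preserves each surface in $F$. It also preserves the orientation of each orientable one, whose class in the free abelian group $H_2(M)$ is nonzero.

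Spheres contribute zero to~\eqref{Sum}, and not all the surfaces in $F$ are spheres. So we can choose a surface $S\subset F$ with
\begin{equation}\label{Choice}
2a(S)\ge b(S)>0.
\end{equation}
Let $K\supset P$ be the normal subgroup fixing $S$ pointwise. Then $K$ is central. This is automatic if $|K|=2$, and follows from ($*$) otherwise. In particular $[G,G]$ is central, so $G$ is a $p$-group. The group $G/K$ is abelian, since $K\supset[G,G]$. It is not cyclic, since $K$ is central and $G$ is nonabelian. So it contains a subgroup $\Gamma\cong C_p\times C_p$, which acts effectively on $S$.

Suppose some $g\in G$ acts on $S$ as a reflection near a point. Then $p=2$. As $g$ preserves the orientation of $M$, it reflects the normal plane too, so $g^2=1$. Then $g$ and $P$ generate $C_2\times C_2$, contrary to (H). Thus Lemma~\ref{RH} applies to $\Gamma$, with $d=2$. Since $S$ is not a sphere, it gives $2a(S)<b(S)$, contradicting~\eqref{Choice}.
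\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
By Theorem~\ref{Abelian}, $G$ is abelian. Its 2-rank is at most one, and its $p$-rank is at most two for odd $p$ by Theorem~\ref{RankTwo}(3). So $G$ embeds in $S^1\times S^1$. If $G$ is not cyclic, it contains $C_p\times C_p$ for some odd $p$. Parts (1) and (2) of Theorem~\ref{RankTwo} then show that $\chi(M)\ge2$, and that the BSS fails to collapse for some subgroup of order $p$.
\end{proof}

\end{document}
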